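# An RSK correspondence for osculating paths with arbitrary boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrend encoded osculating paths from the south side to the east side of a rectangle by generalized oscillating tableaux. We extend his bijection to arbitrary boundary conditions on all four sides, and then decompose the resulting objects by a new insertion algorithm. This gives a positive, bijective Schur expansion of the six-vertex partition function for every boundary condition and every anisotropy. One application is a bijection from marked alternating sign matrices to pairs consisting of a family of nonintersecting paths and a semistandard tableau. Another is a positive formula for the homogeneous solution of the level-one qKZ equation. It proves the conjectured positivity of that solution in the loop weight τ, and answers a question of Di Francesco and Zinn-Justin.

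## 1. Setting and previous results

### Configurations

We use matrix coordinates on $[a]\times[b]$. Each vertex has four edges W, N, S, E, and the edges leaving the rectangle are *external*. A *configuration* is a set of occupied edges such that, at every vertex, as many of W, S are occupied as of N, E. The occupied edges form up-right osculating paths. A *boundary condition* prescribes the external edges.

A vertical edge has *bit* 1 if it is occupied, and a horizontal edge has bit 1 if it is empty. All other bits are 0. We weight the vertices as follows.

| Vertex | Occupied edges | Bits WN → SE | Weight in row $i$ |
|---|---|---|---|
| vacancy | none | $10\to01$ | $z_i$ |
| osculation | all | $01\to10$ | $pq\,z_i$ |
| positive turn | S, E | $10\to10$ | $1+pz_i$ |
| negative turn | W, N | $01\to01$ | $1+qz_i$ |
| straight | W, E or N, S | $00\to00$ or $11\to11$ | $1$ |

Let $Z$ be the total weight of the configurations with a given boundary condition. The boundary fixes the number of positive turns minus the number of negative turns. Since $pq$ and $(1+p)(1+q)$ are algebraically independent, $Z$ at $z_i=1$ already determines the joint distribution of osculations and turns.

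For the *domain-wall* boundary, $a=b$ and exactly the south and east external edges are occupied. The turns are then the entries $\pm1$ of an alternating sign matrix (ASM).

### Walks

The vertex $(i,j)$ has *content* $d=j-i$. Its edges W and S have *site* $d$, and its edges N and E have site $d+1$. The west and north external edges form a binary word $\mu$ on the sites $[1-a,b]$. The south and east external edges form a word $\lambda$ on the same sites.

A *step at $d$* takes a word reading $10$ or $01$ at sites $d,d+1$ and replaces these two bits by $10$ or $01$. It is *idle* if it changes nothing. Its weight has a factor $q$ if it starts from $01$, and a factor $p$ if it ends at $10$. A *walk* is a sequence of steps, weighted by the product of their weights. Its *profile* is the list $d_1\cdots d_l$ of their positions.

A word padded with 1s on the left and 0s on the right traces the boundary of a Young diagram. A step $10\to01$ adds a square, and $01\to10$ deletes one. A walk without idle steps is therefore an *oscillating tableau*. We write $\varnothing$ for the word whose 1s are at the sites $\le0$.

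### Previous results

- **Oscillating tableaux.** Behrend [B, Theorem 13] proved the case $\mu=\varnothing$ of Theorem 1 below. He asked for other boundary conditions, for a representation-theoretic interpretation, and for an RSK-type correspondence leading to nonintersecting paths [B, §19].
- **Domain-wall boundary.** The refined equinumerosity of ASMs and descending plane partitions was proved in [BDZ]. For bijective approaches see [FK] and the preprint [S].
- **Schur expansions.** Suppose the north and west sides are empty and the east side is full. The expansion of $Z$ is classical for $p+q=0$ (Tokuyama [T]; bijectively, Hamel and King [HK]) and for $pq=0$ (Lenart [L]). For general weights and the domain-wall boundary, Aigner and Fischer [AF], extending [AFKNT], expanded $Z/\prod_i(1+pz_i)$ over totally symmetric plane partitions. Their proof is mostly algebraic, and they asked for a bijection.
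- **The qKZ equation.** Let $\psi_\pi(\tau)$ be the homogeneous components of the polynomial solution of the level-one $U_q(\widehat{\mathfrak{sl}}_2)$ qKZ equation with loop weight $\tau$, as defined in [DZ]. They are indexed by noncrossing perfect matchings $\pi$ of $[2n]$, and the fully nested component is 1. At $\tau=1$ they count fully packed loops [CS]. Their coefficients were observed to be nonnegative [D, KP], and [DZ, §1.2] asks for an interpretation of the weight $\tau$ on ASMs.

I know of no earlier positive Schur expansion of $Z$ for general weights and boundaries, and no earlier proof that $\psi_\pi\in\mathbb N[\tau]$.

## 2. Results

The first theorem removes Behrend's restriction on the boundary. It is the easy part of the paper.

**Theorem 1.** Put $n=\min(a,b)$ and $c=b-a$. Let $\delta(d)$ be the distance from $d$ to the interval with endpoints $0$ and $c$. Let $\prec$ be a total order on $\mathbb Z$ with $d\prec d+1$ for $d<c$ and $d\prec d-1$ for $d>c$.

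For every boundary condition $(\mu,\lambda)$, the configurations with a total of $l$ vacancies and osculations are in bijection with the pairs $(t,\eta)$ such that:

- $\eta$ is an oscillating tableau from $\mu$ to $\lambda$, with profile $d_1\cdots d_l$;
- $t_1\le\dots\le t_l\le n$ are integers with $t_k>\delta(d_k)$;
- $t_k=t_{k+1}$ implies $d_k\prec d_{k+1}$.

Vacancies correspond to additions and osculations to deletions. If $\mu=\varnothing$, the condition $t_k>\delta(d_k)$ can be replaced by $t_k\ge1$.

For the main theorem we need some terminology. A *marked configuration* $M$ is a configuration with a chosen subset of its turns. Its *events* are its vacancies, osculations and marked turns. Let $\operatorname{wt}(M)$ be the product of $pq$ for each osculation, $p$ for each marked positive turn, and $q$ for each marked negative turn. Then
$$Z=\sum_M \operatorname{wt}(M)\prod_i z_i^{\#\text{ events in row }i}.$$

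A *band* is a maximal interval of rows on which the west boundary is constant and the east boundary is constant. Consider two consecutive rows of one band. Let the upper row have events in columns $j_1<\dots<j_r$, and the lower row in columns $j'_1<\dots<j'_s$. Call $M$ *reduced* if every such pair of rows satisfies
$$r\le s,\qquad j'_k\le j_k+1\quad(k\le r),\qquad j'_k<j_{k+1}\quad(k<r).\tag{1}$$
The numbers of events in the rows of a band $I$, read from the bottom, then form a partition $\nu_I(M)$.

**Theorem 2 (main theorem).** For every boundary condition there is an explicit bijection
$$M\longmapsto\big(M^\circ,(Q_I)_I\big).$$
Here $M$ ranges over the marked configurations and $M^\circ$ over the reduced ones with the same boundary. For each band $I$, the tableau $Q_I$ ranges over all semistandard tableaux of shape $\nu_I(M^\circ)$ with entries in $I$.

Moreover, $\operatorname{wt}(M)=\operatorname{wt}(M^\circ)$, and the number of events in row $i$ of $M$ equals the number of tableau entries $i$. Consequently
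$$Z=\sum_{M^\circ\text{ reduced}}\operatorname{wt}(M^\circ)\prod_I s_{\nu_I(M^\circ)}(z_i:i\in I).$$

Thus the coefficient in $Z$ of every monomial in $p,q$ is a character of $\prod_I GL_{|I|}$. Bands are necessary, since $Z$ need not be symmetric across them. For example, a $2\times1$ rectangle can have $Z=z_1(1+pz_2)$.

For ASMs the reduced objects are nonintersecting paths. Let $(f|g)=(f_1,\dots,f_m\,|\,g_1,\dots,g_m)$ be a partition in Frobenius notation. A *coloured family* of this shape consists of vertex-disjoint paths from $(0,f_k)$ to $(g_k,0)$, with steps $(1,-1)$ and $(1,0)$, in which each horizontal step is coloured $p$ or $q$. Its weight is $p^m(pq)^{\sum f_k}$ times the product of the colours.

**Theorem 3.** Marked $n\times n$ ASMs are in explicit weight-preserving bijection with pairs consisting of a coloured family and a semistandard tableau of the same shape with entries in $[n]$. In particular,
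$$Z=\sum_{(f|g)}p^m(pq)^{\sum f_k}(p+q)^{\sum(g_k-f_k)}\det\left[\binom{g_i}{f_j}\right]s_{(f|g)}(z_1,\dots,z_n).$$

The uncoloured families encode totally symmetric plane partitions [AF, §2]. So this is a bijection of the kind requested in [AF], for their generating function multiplied by $\prod_i(1+pz_i)$. The markings are essential. I do not obtain the bijection for unmarked ASMs suggested at the end of [B].

For the last theorem, let $e_i$ be the Temperley–Lieb generator acting on noncrossing matchings of $[2n]$. If $i$ and $i+1$ are matched, it multiplies by $\tau$. Otherwise it matches $i$ with $i+1$ and matches their former partners.

An $n\times n$ ASM $A$ corresponds to a monotone triangle $(m_{r,k})_{1\le k\le r\le n}$, that is, an integer array with
$$m_{n,k}=k,\qquad m_{r+1,k}\le m_{r,k}\le m_{r+1,k+1},\qquad m_{r,k}<m_{r,k+1}.$$
Start with the matching $\pi_*=(1\,2)(3\,4)\cdots(2n-1\ 2n)$. For $r=n-1,\dots,1$ in turn, apply $\prod_{k=1}^r e_{m_{r,k}+k-1}$. Write the result as $\tau^{\ell(A)}\pi(A)$.

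**Theorem 4.** For every noncrossing perfect matching $\pi$ of $[2n]$,
$$\psi_\pi(\tau)=\sum_{A:\ \pi(A)=\pi}\tau^{\ell(A)}.$$

For $n=3$ this gives $1,\ 2\tau,\ \tau^2,\ \tau^2,\ \tau+\tau^3$, as in [D]. By the sum rule of [DZ, Z], it follows that $\ell$ is equidistributed with the number of vertical steps in the path form of totally symmetric self-complementary plane partitions.

## 3. Sweeping the rectangle

**Lemma 5.** Order the vertices of a rectangle so that each comes after its left and upper neighbours. Fix a set $F$ of vertices. The marked configurations with boundary $(\mu,\lambda)$ and event set $F$ are in weight-preserving bijection with the walks from $\mu$ to $\lambda$ whose profile lists the contents of $F$ in this order. Marked turns correspond to idle steps.

*Proof.* Begin with the west and north external edges. Visit the vertices in order, each time replacing the edges W, N by S, E. The current set always has one edge at each site, and its word evolves from $\mu$ to $\lambda$.

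By the table, a non-event accepts any two bits and leaves them unchanged, in exactly one way. An event of content $d$ performs an arbitrary step at $d$, with the correct weight. ∎

*Proof of Theorem 1.* Give $(i,j)$ the level $n-\min(a-i,b-j)$, as in [B]. Each level is a hook whose corner has content $c$. Its other vertices lie to the left of or above the corner. Ordering first by level and then by $\prec$ on contents therefore satisfies the hypothesis of Lemma 5.

The vertices of content $d$ have the levels $\delta(d)+1,\dots,n$, once each. Hence the sequences $(t_k,d_k)$ allowed in the theorem are exactly the ordered lists of $l$-element vertex sets. Lemma 5, with no marked turns, gives the bijection.

Now let $\mu=\varnothing$, and assume only $t_k\ge1$ in place of $t_k>\delta(d_k)$. If $d_k>\max(0,c)$, some earlier step $k'$ has $d_{k'}=d_k-1$, since a square of positive content has a left neighbour. As $d_k\prec d_{k'}$, we have $t_{k'}<t_k$. The case $d_k<\min(0,c)$ is symmetric. Induction on $\delta(d_k)$ gives $t_k>\delta(d_k)$. ∎

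Call $t$ *compatible* with a word $d_1\cdots d_l$ if $1\le t_1\le\dots\le t_l\le n$ and $t_k=t_{k+1}$ implies $d_k<d_{k+1}$.

**Lemma 6.** Suppose that all west external edges of $[n]\times[b]$ have bit $\varepsilon$ and all east external edges have bit $\varepsilon'$. Pad both $\mu$ and $\lambda$ with $\varepsilon$ on the left and $\varepsilon'$ on the right.

Then marked configurations correspond bijectively, preserving weight, to all pairs $(t,\eta)$ in which $\eta$ is a walk from $\mu$ to $\lambda$ and $t$ is compatible with its profile. The events are the vertices $(t_k,t_k+d_k)$.

*Proof.* Use Lemma 5 with the row-by-row order. We need only show that $1\le t_k+d_k\le b$ holds automatically.

Given $(t,\eta)$, apply Lemma 5 to a wider rectangle $[n]\times[1-N,b+N]$ containing all these vertices. The word $\mu$ equals $\varepsilon$ at every site $\le0$. So the west external edges, and the top edges of the columns $j\le0$, have bit $\varepsilon$. The input $\varepsilon\varepsilon$ forces the output $\varepsilon\varepsilon$, so every vertex in these columns is straight.

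Similarly, $\lambda$ equals $\varepsilon'$ at every site $>b-n$. Working backwards from the southeast corner shows that every vertex in the columns $j>b$ is straight. ∎

## 4. Three local moves

Write $w\equiv w'$ if two words in the alphabet $\mathbb Z$ are related by the following moves on consecutive letters:
$$\begin{aligned}
&\text{(M1)}& x,\ y&\ \leftrightarrow\ y,\ x\qquad(|x-y|\ge2),\\
&\text{(M2)}& x,\ x+1,\ x+1&\ \leftrightarrow\ x,\ x,\ x+1,\\
&\text{(M3)}& x,\ x+1,\ x&\ \leftrightarrow\ x,\ x-1,\ x.
\end{aligned}$$

**Lemma 7.** Each move induces an explicit bijection between the walks with the two profiles, preserving endpoints and weight.

*Proof.* In (M1) the two steps involve disjoint sites, so we interchange them.

A walk with profile $x,x$ amounts to one step at $x$ together with a choice of intermediate word. The choice $10$ contributes an extra factor $p$, and $01$ an extra factor $q$. Hence both sides of (M2) amount to a walk with profile $x,x+1$ and a choice from $\{p,q\}$.

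In a walk with profile $x,x+1,x$, both intermediate words alternate on the sites $x,x+1,x+2$. They agree at site $x$, so they are equal. The bit at $x+2$ therefore never changes, and it determines the intermediate word. Such a walk amounts to a single step at $x$ with the same endpoints.

If the intermediate word is $101$, the extra weight is $p$ from the end of the first step and $q$ from the second step. If it is $010$, the extra weight is $p$ from the second step and $q$ from the start of the third. So the extra factor is always $pq$. The same argument applies to $x,x-1,x$, which proves the claim for (M3). ∎

## 5. The insertion algorithm

A *gap tableau* is a filling $T$ of a Young diagram, in English notation, by integers such that
$$T_{r,c}<T_{r,c+1},\qquad T_{r,c}\le T_{r+1,c},\qquad T_{r,c}+2\le T_{r+1,c+1}\tag{2}$$
whenever the cells exist. Its word $\operatorname{row}(T)$ lists the rows from bottom to top, each from left to right.

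**Proposition 8.** There is a bijection $(t,w)\mapsto(T,Q)$ from integer words $w$ with a compatible sequence $t$ to pairs consisting of a gap tableau and a semistandard tableau of the same shape with entries in $[n]$. The entries of $Q$ are the $t_k$, and $w\equiv\operatorname{row}(T)$ by a specified sequence of moves.

The strategy is that of Edelman–Greene [EG] and Fomin–Greene [FG]. Rules (I) and (II) below occur in the $\star$-insertion of Morse, Pan, Poh and Schilling [MPPS] for fully commutative 0-Hecke words. The new ingredients are rule (III) and the diagonal condition in (2). They allow arbitrary words, and hence osculations.

### One row

A *row* $R$ is a finite set of integers, written $R_1<R_2<\cdots$. A *run* is a maximal interval contained in $R$.

To insert $x$, append it if it exceeds every entry. Otherwise, let $y$ be the first element of the first run whose last element is at least $x$. Output $y$, and form $R'$ as follows.

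- **(I)** If $x\notin R$, replace $y$ by $x$.
- **(II)** If $x\in R$ and $x+1\notin R$, leave the row unchanged.
- **(III)** If $x,x+1\in R$, subtract 1 from each of $y,y+1,\dots,x+1$.

For example, inserting $3$ into $(0,2,3,4,5)$ outputs $2$ and leaves $(0,1,2,3,5)$.

In each case $y\in R$ and $y-1\notin R$. Also, $R'$ is a row containing $x$, and $R'\le R$ entrywise. We claim that
$$R\,x\equiv y\,R'.\tag{3}$$
First use (M1) to move $x$ left past the entries greater than $y$ in case (I), or greater than $x+1$ in cases (II) and (III). In case (II), repeated use of (M2) gives
$$(y,\dots,x),\,x\ \equiv\ y,\,(y,\dots,x).$$
In case (III), repeated use of (M3) gives
$$(y,\dots,x+1),\,x\ \equiv\ y,\,(y-1,\dots,x).$$
In all cases the entries before $y$ are at most $y-2$, so (M1) moves $y$ to the front. This proves (3).

The reverse operation takes a row $R'$ and a letter $y\ge\min R'$. It outputs the last element $x$ of the last run whose first element is at most $y$, and changes the row as follows.

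- **(I′)** If $y\notin R'$, replace $x$ by $y$.
- **(II′)** If $y\in R'$ and $y-1\notin R'$, leave the row unchanged.
- **(III′)** If $y-1,y\in R'$, add 1 to each of $y-1,y,\dots,x$.

After (I), $y$ is absent and $x$ is the largest entry below $y$. After (II), $[y,x]$ is a run. After (III), the row contains $[y-1,x]$ but not $x+1$. So each primed rule undoes the corresponding unprimed rule. Negating all letters interchanges the two sets of rules, so the two operations are mutually inverse.

### Tableaux

To insert a letter into a gap tableau, insert it into the first row, insert the output into the second row, and continue until a letter is appended. Reverse insertion removes a corner entry and passes it upwards using the primed rules.

Write $R\lhd S$ if $|S|\le|R|$ and the row $R$, placed above the row $S$, satisfies (2).

*Insertion preserves gap tableaux.* Suppose that $R\lhd S$, that $R$ outputs $y=R_c$, and that inserting $y$ into $S$ gives $S'$. We claim that, for some $k\le c$, all new or changed entries have the form
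$$S'_{k-s}=y-s\qquad(s\ge0).$$

If $y$ is appended or (I) applies, the only such entry is $y$. Its position is at most $c$, because either $|S|<c$ or $S_c\ge y$. In case (II) nothing changes. In case (III), define $k$ by $S_k=y+1$. Then $R_{k-1}\le y-1$ by (2), so $k\le c$. This proves the claim.

Since $y-1\notin R$, we have, whenever the indices are positive,
$$R_{k-s}\le R_{c-s}\le y-s,\qquad R_{k-s-1}\le R_{c-s-1}\le y-s-2.$$
Thus $R\lhd S'$. As $R'\le R$ entrywise, also $R'\lhd S'$. Appending a letter to a row does not affect its relation to the row below.

*Reverse insertion preserves gap tableaux.* Suppose that $R\lhd S$ and that $S$ passes $y=S_c$ upwards, either as a removed corner or by a primed rule. In both cases $y+1\notin S$. Since $y\ge R_c$, the reverse operation on $R$ is defined. Call the resulting row $R^+$.

For some $k\ge c$, all changed entries have the form $R^+_{k+s}=y+s$ with $s\ge0$. In case (I′) this follows from $R_c\le y$. In case (III′) we have $R_k=y-1$, while $R_{c-1}\le y-2$ if $c>1$, so again $k\ge c$.

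Whenever the entries exist,
$$S_{k+s}\ge y+s,\qquad S_{k+s+1}\ge y+s+2.$$
Thus $R^+\lhd S$. This remains true after $S$ is increased entrywise or loses its last entry. Removing a corner does not affect the relation of its row to the row below.

### Successive insertions

Insert $x$ and then $x'$ into a row. Let $R'$ be the intermediate row, and let $y,y'$ be the outputs when they exist.

Suppose $x<x'$. If $x$ is appended, so is $x'$. Otherwise put $h=y$ in case (I), and $h=x+1$ in cases (II) and (III). Then $h\ge y$, $h>x$, and $R'$ has no entry in $(x,h]$. Every run of $R'$ ending beyond $x$ therefore starts beyond $h$. So either $x'$ is appended or $y<y'$.

Suppose $x\ge x'$. Since $x\in R'$, the letter $x'$ is not appended, and $y'$ is at most the start of the run of $R'$ containing $x$. In each of (I)–(III), that start is at most $y$. So either $x$ was appended or $y\ge y'$.

By induction down the rows of a tableau, the second new cell lies in a weakly higher row than the first if and only if $x<x'$.

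*Proof of Proposition 8.* Insert the letters of $w=d_1\cdots d_l$ in order, starting from the empty tableau. Record the new cells in a standard tableau $Q_0$. Reverse insertion shows that $w\mapsto(T,Q_0)$ is a bijection, and (3) gives $w\equiv\operatorname{row}(T)$.

The entry $k+1$ lies in a lower row of $Q_0$ than $k$ exactly when $d_k\ge d_{k+1}$. So the compatible sequences are the weakly increasing sequences in $[n]$ that increase strictly at the descents of $Q_0$. Replacing each $k$ by $t_k$ produces every semistandard tableau with standardization $Q_0$ exactly once. ∎

## 6. Proof of Theorem 2

First suppose there is one band, with $n$ rows. By Lemma 6, a marked configuration is a pair $(t,\eta)$, where $\eta$ is a walk from $\mu$ to $\lambda$ and $t$ is compatible with its profile $w$.

Apply Proposition 8 to $(t,w)$. Use Lemma 7 to transport $\eta$ along the specified moves to a walk $\eta^\circ$ with profile $\operatorname{row}(T)$. The map
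$$(t,\eta)\longmapsto(T,\eta^\circ,Q)$$
preserves weight. It is a bijection onto all triples in which $T$ and $Q$ have the same shape and $\eta^\circ$ is a walk from $\mu$ to $\lambda$ with profile $\operatorname{row}(T)$. Indeed, $(T,Q)$ determines $(t,w)$ and hence the sequence of moves, which can then be undone.

Now give the letters in row $r$ of $T$ the time $n+1-r$. This sequence is compatible with $\operatorname{row}(T)$, so Lemma 6 turns $(T,\eta^\circ)$ into a marked configuration $M^\circ$.

The events in lattice rows $i$ and $i+1$ have contents $j_k-i$ and $j'_k-i-1$. With this substitution, the partition shape and the inequalities (2) become exactly (1). Hence the pairs $(T,\eta^\circ)$ correspond bijectively to the reduced marked configurations. The statement about entries of $Q$ holds because they are the $t_k$.

For a general boundary, cut the rectangle between consecutive bands and fix the vertical edges on the cuts. Apply the bijection just constructed in each band. It preserves the whole boundary of the band, so the pieces fit together again. ∎

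For later use, the one-band case reads
$$Z=\sum_T W_T(\mu,\lambda)\,s_{\operatorname{shape}(T)}(z_1,\dots,z_n),\tag{4}$$
where $W_T(\mu,\lambda)$ is the total weight of the walks from $\mu$ to $\lambda$ with profile $\operatorname{row}(T)$.

## 7. Proof of Theorem 3

If one cell of a gap tableau is strictly above and strictly to the left of another, their entries differ by at least 2. Any other two cells are comparable in the southwest-to-northeast order. All readings extending this order are therefore related by (M1).

By Lemma 7, we may thus read $T$ one diagonal at a time, from southwest to northeast. The steps belonging to one diagonal use disjoint pairs of sites. So a walk is determined by the words between diagonals.

Call a finite set of integers *sparse* if its elements differ by at least 2. A word *admits* a sparse set $Y$ if it reads $10$ or $01$ on each pair $\{y,y+1\}$ with $y\in Y$.

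Let $X=\{x_1<\dots<x_m\}$ be sparse, with all elements less than $m$. Let $\Sigma_X$ consist of the words whose zeros are at sites $\zeta_1<\zeta_2<\cdots$ with
$$\zeta_k\in\{x_k,x_k+1\}\quad(k\le m),\qquad \zeta_k=k\quad(k>m).$$
For empty $X$ the only such word is $\varnothing$. Starting from any word of $\Sigma_X$, the steps at $X$ reach exactly the words of $\Sigma_X$.

**Lemma 9.** Let $X$ be as above. Let $Y=\{y_1<y_2<\cdots\}$ be sparse, of size $m$ or $m+1$, with $y_k\le x_k$ for $k\le m$. Some word of $\Sigma_X$ admits $Y$ if and only if
$$y_k\in\{x_k-1,x_k\}\quad(k\le m),\qquad y_{m+1}=m\ \text{ if it exists}.\tag{5}$$
In that case all elements of $Y$ are less than $|Y|$. The words of $\Sigma_X$ admitting $Y$ are those with $\zeta_k\in\{y_k,y_k+1\}$ for $k\le m$, and they lie in $\Sigma_Y$.

*Proof.* If a word of $\Sigma_X$ admits $Y$, the first $k$ pairs of $Y$ contain $k$ zeros, so $\zeta_k\le y_k+1$. For $k\le m$ this gives $y_k\le x_k\le\zeta_k\le y_k+1$. For $k=m+1$ it gives $y_{m+1}\ge m$. Equality holds because there is no 1 beyond site $m$.

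Conversely, assume (5) and the stated condition on the zeros. The pairs of $Y$ lie in the sites $\le|Y|$, the $k$th pair contains $\zeta_k$, and the remaining zeros are the sites $>|Y|$. So the word lies in $\Sigma_Y$ and admits $Y$. ∎

For the domain-wall boundary, $\mu=\lambda=\varnothing$. By §6, it suffices to identify the pairs $(T,\eta^\circ)$ of shape $(f|g)$ with the coloured families of that shape.

*The tableaux.* Apply Lemma 9 repeatedly from the start of the walk up to the main diagonal. Here $y_k$ lies directly above $x_k$ in $T$. Then apply it to the reversed walk, again up to the main diagonal. Now $y_k$ lies directly to the left of $x_k$, which forces $y_k=x_k-1$. For each $k\le m$ we obtain:

- row $k$, read from the main diagonal, is $k-1-f_k,\ k-f_k,\ \dots,\ k-1$;
- column $k$, read down from the main diagonal, increases by 0 or 1 at each step and ends at $k-1$.

Thus $h_k(s)=k-1-T_{k+s,k}$ defines a path from $(0,f_k)$ to $(g_k,0)$ with the required steps. On and below the main diagonal, the third inequality in (2) says that $h_{k+1}(s)<h_k(s)$. This means precisely that the paths are disjoint.

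Conversely, disjoint paths define a gap tableau. On and below the diagonal, rows increase because $T_{r,k}\le T_{r-1,k}+1<T_{r,k+1}$. On and above it, $T_{k,c}=c-1-f_k$, which satisfies (2).

*The walks.* Fix such a $T$. By Lemma 9, the words between diagonals can be chosen independently. The only freedom is the position of $\zeta_k$ when $y_k=x_k$, that is, one binary choice for each horizontal path step.

A word between two diagonals contributes $p$ for each pair of the earlier diagonal reading $10$, and $q$ for each pair of the later diagonal reading $01$. This gives the following factors:

| Feature of $T$ | Factor |
|---|---|
| two equal adjacent entries in a column, on or below the main diagonal | $p$ or $q$, according to the choice |
| two unequal such entries, or the bottom of column $k\le m$ | $1$ |
| two adjacent entries in a row, on or above the main diagonal | $pq$ |
| the end of row $k\le m$ | $p$ |

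Their product is the weight of the coloured family. Finally, there are $\sum(g_k-f_k)$ horizontal steps, and the Lindström–Gessel–Viennot lemma counts the uncoloured families by $\det\big[\binom{g_i}{f_j}\big]$. ∎

For $n=2$ the theorem reads
$$(1+pz_1)(1+pz_2)(1+pqz_1z_2)=1+p\,s_1+p(p+q)s_{11}+p^2q\,s_{21}+p^3q\,s_{22}.$$

## 8. Proof of Theorem 4

Set $q=p^{-1}$ and $\tau=p+p^{-1}$. We compute the coefficient of the square Schur polynomial $s_{(n^n)}$ in (4) in two ways.

For a matching $\pi$, let $v_\pi$ be the formal sum of the binary words on $[2n]$ having exactly one 1 on each arc, with a factor $p$ for each 1 at a right endpoint. The vectors $v_\pi$ are linearly independent: the lexicographically largest word of $v_\pi$ has its 1s at the left endpoints, and it determines $\pi$. Put
$$G(x)=\prod_{i=1}^n(1+px_i)\prod_{i<j}(1+\tau x_j+x_ix_j).$$

### Two known formulas

**(a)** The spin components of the homogeneous qKZ solution are given by [DZ, §3 and Appendix B]. The coefficient in $\sum_\pi\psi_\pi v_\pi$ of the word with 1s at $c_1<\dots<c_n$ is
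$$\big[x_1^{c_1-1}\cdots x_n^{c_n-1}\big]\ G(x)\prod_{i<j}(x_j-x_i).\tag{6}$$

**(b)** Consider monotone triangles with bottom row $k_1<\dots<k_n$. Let $l_i$, $r_i$, $s_i$ count the entries of row $i-1$ that equal their lower left neighbour, their lower right neighbour, or neither. Let $D_i$ be the sum of row $i$ minus the sum of row $i-1$. Write $\operatorname{ASym}$ for the signed sum over permutations of the variables. By [FS], as restated in [FGa, §2.2],
$$\sum\ \prod_i(\tau+z_i+z_i^{-1})^{s_i}z_i^{D_i+r_i-l_i}
=\frac{\operatorname{ASym}\big[\prod_i z_i^{k_i}\prod_{i<j}(1+\tau z_i+z_iz_j)\big]}{\prod_{i<j}(z_j-z_i)}.\tag{7}$$

### First computation

Fix $1\le c_1<\dots<c_n\le2n$. Take the $n\times2n$ rectangle with empty north and west sides, full east side, and occupied south edges in the columns $2n+1-c_i$. Then $\mu=\varnothing$, and $\lambda$ has its 1s at the sites $n+1-c_i$ and at all sites $\le-n$.

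The occupied vertical edges below successive rows form a monotone triangle. Lattice row $i$ contains $r_i$ osculations, $s_i$ negative turns, $s_i+1$ positive turns and $D_i-i+r_i$ vacancies. Since $l_i+r_i+s_i=i-1$, its weight is $(1+pz_i)/z_i$ times the $i$th factor on the left of (7).

Putting $x_i=z_{n+1-i}$, we obtain
$$Z=\frac{\operatorname{ASym}\big[G(x)\prod_i x_i^{2n-c_i}\big]}{\prod_{i<j}(x_i-x_j)}.$$

For any polynomial $F$, the bialternant formula shows that the coefficient of $s_{(n^n)}$ in $\operatorname{ASym}[F]/\prod_{i<j}(x_i-x_j)$ is
$$\Big[\prod_i x_i^{2n-i}\Big]\operatorname{ASym}[F]=\Big[\prod_i x_i^{2n-1}\Big]\,F\prod_{i<j}(x_j-x_i).$$
Hence the coefficient of $s_{(n^n)}$ in $Z$ is exactly (6).

### Second computation

Identify site $s\in[1-n,n]$ with the point $n+1-s\in[2n]$. In terms of sites, each arc of $\pi$ contributes the vector $p\,[10]+[01]$ to $v_\pi$.

The weighted sum of the steps at $d$ first applies the functional $[10]\mapsto1$, $[01]\mapsto q$ to sites $d,d+1$, and then inserts $p\,[10]+[01]$ there. This functional sends the inserted vector to $\tau$. Since $pq=1$, contracting it with one end of that vector gives the identity on a single site. So the steps at $d$ act on the $v_\pi$ as $e_{n-d}$. This is the usual spin representation of the Temperley–Lieb algebra.

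Let $T$ have shape $(n^n)$ and support a walk from $\varnothing$. Up to the main diagonal, its diagonals have sizes $1,2,\dots,n$. By (5) and sparseness, the diagonal of size $m$ must be
$$\{1-m,\ 3-m,\ \dots,\ m-1\}.$$
These entries satisfy (2). As in §7, the intermediate words are forced and contribute weight 1. The weighted sum of the words reached just after the main diagonal is therefore $v_{\pi_*}$.

Write the entries on and above the main diagonal as
$$T_{k,\,k+n-r}=\bar m_{r,k}+k-r-1\qquad(1\le k\le r\le n).$$
Then $\bar m_{n,k}=k$, and the three inequalities (2) become
$$\bar m_{r+1,k}\le\bar m_{r,k},\qquad \bar m_{r,k}\le\bar m_{r+1,k+1},\qquad \bar m_{r,k}<\bar m_{r,k+1}.$$
So the possible tableaux correspond exactly to monotone triangles with bottom row $1,\dots,n$.

Reflect the triangle by putting $m_{r,k}=n+1-\bar m_{r,r+1-k}$, and let $A$ be the ASM of $(m_{r,k})$. The diagonal of size $r<n$ above the main diagonal then acts as $\prod_k e_{m_{r,k}+k-1}$. By (4), the coefficient of $s_{(n^n)}$ in $Z$ is the coefficient of the word with 1s at $c_1,\dots,c_n$ in
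$$\sum_A\tau^{\ell(A)}v_{\pi(A)}.$$

Comparing the two computations for all $c$, and using (a), we find that this vector equals $\sum_\pi\psi_\pi v_\pi$. Linear independence of the $v_\pi$ completes the proof. ∎
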